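\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\haus}{\operatorname{haus}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BN}{B_N^{MA}}

\begin{document}
\title{Approximations of Set-Valued Functions by Repeated Metric Averages:
Convergence on the Line, Divergence in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract.} We study the Bernstein operators for
set-valued functions defined by the de~Casteljau algorithm with Artstein's
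metric average. Dyn, Farkhi and Mokhov asked whether these operators approximate
multifunctions with general compact images in $\R^n$. We prove that they do if
and only if $n=1$. On the line they converge uniformly for every continuous
multifunction, with the classical rate $N^{-1/2}$ in the Lipschitz case. In the
plane there is a Lipschitz multifunction for which they fail to converge on a
dense set of points. For Lipschitz multifunctions the failure is always
one-sided: every computed point is within $O(N^{-1/2})$ of the true image, but a
part of the image of fixed size may be lost.

\medskip\noindent\textbf{Key words:} compact sets, metric average, set-valued
functions, Bernstein operators, de~Casteljau algorithm, Hausdorff metric,
divergence.

\medskip\noindent\textbf{Mathematics Subject Classification:} 26E25, 41A35,
41A36, 41A65}

\section{Introduction}

A positive approximation operator can be applied to set-valued functions (SVFs)
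once an average of sets is chosen. Minkowski averages are unsuitable for
non-convex images, because their repeated use leads to the convex
hull~\cite{V,DF04}. The metric average of Artstein~\cite{A} avoids this. It
yields convergent spline subdivision schemes~\cite{DF01} and Schoenberg operators
of fixed order~\cite{DM}. In these methods a bounded number of averaging rounds
is performed at each scale, and the triangle inequality controls the error.

The de~Casteljau algorithm for the Bernstein operator performs $N$ rounds at the
scale $1/N$, and the triangle inequality gives no convergence. Dyn and
Mokhov~\cite{DM} proved convergence for Lipschitz SVFs whose images are subsets
of $\R$ made of a fixed number of intervals. The case of general compact images
was left open by Dyn, Farkhi and Mokhov~\cite[Section~6.1]{DFM}, who introduced
instead the metric linear combination, in which points are matched only once.
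Their later theory~\cite{Book,BDFM1,BDFM2} builds on that operation. Kels and
Dyn~\cite{KD} obtained a convergent de~Casteljau algorithm with another average,
in the symmetric difference metric. For averaging schemes in metric spaces
see~\cite{E,DS}. As far as we know, the result of~\cite{DM} has remained the best
one on the original question.

Here we answer the question in every dimension. For images in $\R$, no assumption
beyond continuity is needed (Theorem~\ref{th:cont}). For images in $\R^n$,
$n\ge2$, even Lipschitz continuity is insufficient (Theorem~\ref{th:main} and
Corollary~\ref{cor:dense}). Thus the change of operation made in~\cite{DFM} was
needed for convergence itself, and not only for its proof.

The divergence comes from a phenomenon which we call erosion. A curve moving
sideways can be given small teeth on both sides, so that every round of metric
averages shortens it by an amount of order $1/N$. The main difficulty is to obtain
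this for one SVF and infinitely many $N$. The teeth made for one value of $N$ lie
all along the curve, so they must themselves be eroded for all later values.

The paper is organized as follows. Section~\ref{s:pre} fixes the notation.
Section~\ref{s:pos} contains the approximation results. In Section~\ref{s:fil} we
introduce a class of moving curves, termed filaments. Their erosion is proved in
Section~\ref{s:ero}. In Section~\ref{s:ref} we show that the teeth can be formed
from filaments of the same class. The divergence theorem follows in
Section~\ref{s:div}, by the classical method of condensation of singularities.

\section{Preliminaries}\label{s:pre}

\noindent$\bullet$ $K(\R^n)$ denotes the complete metric space of nonempty compact
subsets of $\R^n$ with the Hausdorff distance $\haus$. We write $F\in\Lip(L)$ if
$F:[0,1]\to K(\R^n)$ has Lipschitz constant $L$, and $\omega(F,\cdot)$ for the
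modulus of continuity.

\noindent$\bullet$ $(a,b)\in A\times B$ is a \emph{metric pair} if $b$ is a
nearest point of $B$ to $a$, or $a$ is a nearest point of $A$ to $b$. Then
$|a-b|\le\haus(A,B)$. The metric average $A\oplus_tB$ consists of the points
$ta+(1-t)b$ over all metric pairs. By~\cite{A},
\begin{equation}\label{metric}
\haus(A\oplus_tB,A)=(1-t)\haus(A,B),\qquad \haus(A\oplus_tB,B)=t\haus(A,B).
\end{equation}

\noindent$\bullet$ For $x\in[0,1]$ the de~Casteljau table of $F$ is
$$
F_{i,i}=F(i/N),\qquad F_{i,j}=F_{i,j-1}\oplus_{1-x}F_{i+1,j},\quad 0\le i<j\le N,
$$
and $\BN(F,x)=F_{0,N}$. The entry $(i,j)$ has \emph{level} $k=j-i$ and \emph{time}
$t_{ij}=(i+xk)/N$. The operator interpolates at $0$ and $1$, so we assume $0<x<1$.
By~(\ref{metric}) and induction,
\begin{equation}\label{step}
\haus(F_{i,j-1},F_{i+1,j})\le\omega(F,1/N).
\end{equation}

\noindent$\bullet$ Every point of $F_{i,j}$, $i<j$, is a \emph{child}
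$\varpi z+(1-\varpi)z'$ of a \emph{parent} $z$ and a \emph{target} $z'$, produced
by a step of one of two types. In a \emph{$P$-step}, $z\in F_{i,j-1}$, the target
is a nearest point of $F_{i+1,j}$ to $z$, and $\varpi=1-x$. In a \emph{$Q$-step},
$z\in F_{i+1,j}$, the target is a nearest point of $F_{i,j-1}$ to $z$, and
$\varpi=x$. To \emph{trace back} a point is to pass repeatedly to a parent.

\section{Approximation by repeated metric averages}\label{s:pos}

One half of the Hausdorff distance obeys the classical estimate in every
dimension. The proof follows Bernstein's probabilistic argument. Random walks are
used for other nonlinear averaging schemes in~\cite{E}.

\begin{theorem}\label{th:one}
If $F:[0,1]\to K(\R^n)$ is in $\Lip(L)$, then
$$\dist(z,F(x))\le2L\sqrt{x(1-x)/N}\qquad\text{for all }z\in\BN(F,x).$$
\end{theorem}
\begin{proof}
Write $z=(1-x)a+xb$ with a metric pair. Move to $a$ with probability $1-x$ and to
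$b$ with probability $x$, and repeat. This is a martingale, and by~(\ref{step})
each increment has variance at most $x(1-x)L^2/N^2$. It ends at a point
$Z\in F(K/N)$, with $K$ binomial with parameters $N,x$. Both $E|Z-z|$ and
$L\,E|K/N-x|$ are at most $L\sqrt{x(1-x)/N}$.
\end{proof}

A \emph{gap} of $A\in K(\R)$ is an interval $(u,v)$ disjoint from $A$, with
$u\le v$ in $A$.

\begin{lemma}\label{l:gap}
Let $A,B\in K(\R)$. The minimum and maximum of $A\oplus_{1-x}B$ are the weighted
averages of those of $A$ and $B$. The endpoints of each of its gaps are the
weighted averages of the endpoints of a gap of $A$ and a gap of $B$.
\end{lemma}
\begin{proof}
The two minima form a metric pair, and so do the two maxima. Next, metric pairs do
not cross. Indeed, let $a<a'$ and $b>b'$. If $(a,b)$ is a metric pair then
$a+a'>b+b'$, while if $(a',b')$ is one then $a+a'<b+b'$. Hence pairs $(a,b)$,
$(a',b')$ producing the endpoints $u<v$ of a gap satisfy $a\le a'$, $b\le b'$. A
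point of $A$ in $(a,a')$, or of $B$ in $(b,b')$, would produce a point of $(u,v)$.
For $u=v$ use one pair twice.
\end{proof}

\begin{theorem}\label{th:lip}
If $F:[0,1]\to K(\R)$ is in $\Lip(L)$, then
$$\haus(\BN(F,x),F(x))\le3L\sqrt{x(1-x)/N}.$$
\end{theorem}
\begin{proof}
By Theorem~\ref{th:one} it remains to consider $z\in F(x)$. If $z$ is outside the
convex hull of $\BN(F,x)$, apply the scalar Bernstein estimate to $\min F$ and
$\max F$. If $z$ is in a gap $(u,v)$, run the above martingales from $u$ and $v$
with the same random choices and with the pairs of Lemma~\ref{l:gap}. They end at
a gap $(U,V)$ of $F(K/N)$. Therefore
$$\min(z-u,v-z)\le L|K/N-x|+|U-u|+|V-v|,$$
and we take expectations.
\end{proof}

\begin{theorem}\label{th:cont}
If $F:[0,1]\to K(\R)$ is continuous, then $\BN(F,x)\to F(x)$ uniformly on $[0,1]$.
\end{theorem}
\begin{proof}
Given $\eps>0$, choose $a\in(0,1/2]$ with $\omega(F,2a)\le\eps/2$. Let $N$ be
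large, so that in particular $\omega(F,1/N)\le a\eps/4$. Cut $\R$ into closed
intervals $I$ at the midpoints of the gaps of $F(x)$ longer than $10\eps$. Let
$\mathcal E(A)$ be the maximum over $I$ of
$$
|\min(A\cap I)-\min(F(x)\cap I)|,\quad|\max(A\cap I)-\max(F(x)\cap I)|,\quad
\tfrac12\ell_I-5\eps,
$$
where $\ell_I$ is the largest length of a gap of $A\cap I$. Put
$\mathcal E(A)=\infty$ if some $A\cap I$ is empty. Then $\mathcal E(F(x))=0$.

Suppose $\mathcal E(A)\le\eps$ and $\haus(A,B)\le\eps$. Then
$\haus(A,F(x))\le6\eps$, and no metric pair of $A,B$ crosses a cut. By the
definition and Lemma~\ref{l:gap},
\begin{equation}\label{EE}
\mathcal E(B)\le\mathcal E(A)+\haus(A,B),\qquad
\mathcal E(A\oplus_tB)\le t\,\mathcal E(A)+(1-t)\mathcal E(B).
\end{equation}
Put $V_{ij}=\eps/2+\eps e^{a^2(k-2N)}\cosh(aN(t_{ij}-x))$. We claim that
$\mathcal E(F_{i,j})\le V_{ij}$ whenever $V_{ij}<\eps$. At level $0$ the
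inequality $V_{ii}<\eps$ forces $|t_{ii}-x|<2a$, so the claim holds.

At higher levels $V_{ij}\ge(1-x)V_{i,j-1}+xV_{i+1,j}$, so one of the two values on
the right is less than $\eps$. If both are, use~(\ref{EE}). Otherwise the larger
one has $\cosh(\cdot)\ge e^{a^2N}/2$. For large $N$ the ratio of the two
hyperbolic cosines is then at most $1-a/2$, and the two values differ by at least
$a\eps/4$. By~(\ref{step}) and~(\ref{EE}), $\mathcal E\le V$ holds in both
entries, and the claim follows again from~(\ref{EE}).

Finally $V_{0N}<\eps$, so the error is at most $6\eps$. The requirements on $N$
are independent of $x$.
\end{proof}

\section{Filaments and markers}\label{s:fil}

We first describe the idea. A thin vertical strip moves to the right. A row of
points on its left edge attracts all $P$-steps, and a row on its right edge
attracts all $Q$-steps. As $t$ increases, the left row slides away from the tip of
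the strip and the right row slides towards it. Averaging then moves both rows away
from the tip, and they pull all other points with them. However, the attracted
points accumulate and lengthen the rows again. The parameters below are chosen so
that each trajectory of the right row regains one point every $p$ levels, while
the left row gains no new targets.

In Sections \ref{s:fil}--\ref{s:ref}, $x\in(0,1/2)$ is fixed. Choose $\kappa$ such
that $1/\kappa\ge100$ is an integer and $1-x\ge1/2+11\kappa$. Next choose a large
integer $p$ such that $q=\kappa p/10$ is an integer, and then $\eps_0>0$ small in
terms of $p$. Put
$$
x'=\frac p{p+1}-x,\qquad W=x^{-(1-3\kappa)p},\qquad M=x^{-\kappa p/2}W,\qquad
y_*=\frac{\eps_0}{4p^4}.
$$
Constants in $O(\cdot)$ depend only on $x$, $\kappa$ and fixed cut-off functions.
Those in $O_p(\cdot)$ may also depend on $p$. Constants $C$ may depend on all the
parameters and on the given filaments, but not on $N$. The number $N$ is chosen
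last, and $o(1)$ refers to $N\to\infty$, uniformly in all indices.

\subsection{Filaments}

Let $d:[0,1]\to(-\infty,18)$ be smooth. Let $\varphi,T$ be smooth functions on
$\Omega=\{(t,y):0\le t\le1,\ d(t)\le y\le20\}$, with $T(t,d(t))=0$ and $T_y>0$.
They describe the moving curve
$$\Gamma(t)=\{(\varphi(t,y),y):d(t)\le y\le20\}.$$
We call $y=d(t)$ its \emph{tip} and $T$ the \emph{lifetime}; a point will be
eroded at level $NT$. Put
$$
b=-\frac{\varphi_t\varphi_y}{1+\varphi_y^2},\qquad D=\partial_t+b\,\partial_y,
\qquad\lambda=1/T_y .
$$
The solutions of $y'=b(t,y)$ are the \emph{normal trajectories}. Along them a
point moves perpendicularly to the curve.

\begin{defin}
The triple $(d,\varphi,T)$ is a \textbf{filament} if
\begin{itemize}
\item[\rm(F0)] $d$ is a normal trajectory, and $\varphi_y=0$ for $y\ge19$;
\item[\rm(F1)] $|\varphi_t-1|+|\varphi_y|+p^4\lambda<\eps_0$;
\item[\rm(F2)] $T\,(|D\varphi_y|/\lambda+|\varphi_{yy}|)<M$;
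\item[\rm(F3)] for some $c<1$, the function $U=T^2$ satisfies
$$|DU(t,y)-DU(t,y')|\le c\,|U(t,y)-U(t,y')|^{1/2};$$
\item[\rm(F4)] $T(x,y)<1$ whenever $y\le y_*$.
\end{itemize}
A \textbf{system} is a finite family of filaments whose curves are pairwise
disjoint at each time. We identify it with the SVF $\Phi$ given by their union.
\end{defin}

By (F0), normal trajectories exist on all of $[0,1]$. By (F0) and (F1), every
system is in $\Lip(2)$. Taking $y'=d(t)$ in (F3) gives $|DT|\le1/2$.

Let $f(t,\tau)$ be the point of $\Gamma(t)$ with lifetime $\tau$. Let
$e=f_\tau/|f_\tau|$, let $\nu$ be the unit normal close to $e_1=(1,0)$, and put
$$s=p|f_\tau|/x,\qquad s'=\frac{xq}{(p+1)x'}\,s .$$
Thus $\lambda=O(s/p)$, $s=O(\eps_0)$ and $x\kappa s/11\le s'\le x\kappa s/5$.
Functions on $\Omega$ are also regarded as functions of $(t,\tau)$. Define
$$
A^P=\tfrac{x(1-x)}2(\partial_t+\tfrac1x\partial_\tau)^2f,\qquad
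A^Q=\tfrac{x(1-x)}2(\partial_t-\tfrac1{x'}\partial_\tau)^2f,\qquad
\Delta=\langle A^Q-A^P,\nu\rangle .
$$
A point of the curve whose lifetime changes at a rate $\tau'=O(1)$ has $y'=b+u$,
with $u=\lambda(\tau'-DT)=O(\lambda)$. Its velocity is $v\nu+O(\lambda)e$, where
$v=\varphi_t(1+\varphi_y^2)^{-1/2}$. Its normal acceleration is
$$
(1+\varphi_y^2)^{-1/2}\big(\varphi_{tt}+2b\varphi_{ty}+b^2\varphi_{yy}
+2uD\varphi_y+u^2\varphi_{yy}\big).
$$
Hence (F2) gives $T|\Delta|=O(M\lambda^2)\le Ms^2$.

Choose a smooth $\chi:\Omega\to[0,1]$ which vanishes near the tip and for
$y\ge19$, and which equals $1$ wherever $y\le18$ and $T|\Delta|\ge Ws^2/2$. Put
$h=(W+M\chi)s^2$. For $y\le18$ and $0\le\theta\le T+o(1)$, the quantity
$w=2h\langle e_1,\nu\rangle+\theta\Delta$ then satisfies
\begin{equation}\label{width}
s^2x^{-(1-3\kappa)p}\le w\le s^2x^{-(1-2\kappa)p}\le s/p .
\end{equation}

\subsection{Markers}

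For a \emph{label} $l\in\mathbb Z$ put
$$
\tau_l^P(t)=\frac tx+\frac{p(l-7\kappa)}{xN},\qquad
\tau_l^Q(t)=\frac1{x'}\Big(\frac{pql}{(p+1)N}-t\Big)+\frac{(1-8\kappa)p}{xN}.
$$
For each of the two types let $a(t,\tau)=-\tau\langle A,f_\tau\rangle/|f_\tau|^2$,
and define
\begin{equation}\label{path}
\gamma_l(t)=f(t,\tau^*)\mp\frac{h(t,\tau^*)}Ne_1,\qquad
\tau^*=\tau_l(t)+\frac{a(t,\tau_l(t))}N,
\end{equation}
with the minus sign for $P$ and the plus sign for $Q$. Here $f,a,h$ are extended
smoothly, with compact support, to $[0,1]\times\R$.

The \textbf{markers} $P_l,Q_l$ of the entry $(i,j)$ are the values in that entry of
the ordinary, linear de~Casteljau tables of $\gamma_l^P,\gamma_l^Q$. They need not
belong to $F_{i,j}$. With $\theta=k/N$, a computation gives
$\tau_l(t_{ij})=\theta+p\delta/(xN)$, where
\begin{equation}\label{delta}
\begin{gathered}
\delta(P_l)=\frac ip+l-7\kappa,\qquad
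\delta(Q_l)=1-8\kappa+\frac{x\,\age(Q_l)}{p(p+1)x'},\\
\age(Q_l)=p(lq-j)-i .
\end{gathered}
\end{equation}
We use only markers with $\delta\ge-2$ and $\tau_l(t_{ij})\le T(t_{ij},18)$.
Taylor's formula and the variance of the binomial distribution show that such a
marker equals
\begin{equation}\label{expand}
f+\frac1N\Big((\theta-\tau)\langle A,e\rangle e+\theta\langle A,\nu\rangle\nu
\mp he_1+o(1)\Big),
\end{equation}
evaluated at $t=t_{ij}$, $\tau=\tau_l(t_{ij})$. We call $f(t_{ij},\theta)$ the
\emph{front}.

\subsection{Local coordinates}

Each argument of Section~\ref{s:ero} involves entries whose indices differ by
$O(p)$, and points at mutual distances at most $C/N$. There $e,\nu,v,s,w$ are
constant up to $o(1)$. \emph{In this subsection and in Section~\ref{s:ero},
distances between points are measured in units of $1/N$.}

By~(\ref{expand}), the markers of an entry lie, up to $o(1)$, on two lines
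parallel to $e$ at distance $w$. The $P$-markers have spacing $s+o(1)$ and the
$Q$-markers have spacing $s'+o(1)$. Let $\alpha$ and $\beta=w-\alpha$ be the signed
distances from the $P$-line and the $Q$-line, positive between them. We call them
the \emph{heights} of type $P$ and $Q$. Let $\eta$, the \emph{depth}, be the
coordinate along $e$. Near the front it is measured from the front, and elsewhere
from $f(t_{ij},\tau_0)$ with a fixed $\tau_0$. Near the front, (\ref{expand}) and
(\ref{width}) show that a marker has depth
\begin{equation}\label{depth}
\eta=\delta s+O(s/p).
\end{equation}
Since $f_t=v\nu+O(s/p)e$ and $|f_\tau|=O(s/p)$, the child $z^+$ of $z,z'$ satisfies
\begin{equation}\label{child}
\begin{aligned}
\beta(z^+)&=\varpi\beta(z)+(1-\varpi)\beta(z')+o(1),\\
\eta(z^+)&=\varpi\eta(z)+(1-\varpi)\eta(z')+O(s/p).
\end{aligned}
\end{equation}
When~(\ref{child}) is iterated along parents, the errors form a geometric series
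and keep their order. For $z\in F_{i+1,j}$ and $z'\in F_{i,j-1}$,
\begin{equation}\label{distance}
|z-z'|^2=(v-\beta(z)+\beta(z'))^2+(\eta(z)-\eta(z')+\eta_0)^2+o(1),
\end{equation}
with $\eta_0=O(s/p)$ independent of the points. With the two entries interchanged,
the same holds for $\alpha$.

\section{Erosion of filaments}\label{s:ero}

Fix a system $\Phi$ and $F\in\Lip(2)$. At level $k$, all statements refer to points
and markers in the half-plane $y\le16-10k/N$ of the original coordinates.
By~(\ref{step}), everything needed to treat a step lies in the half-plane of the
preceding level. Distinct filaments are a positive distance apart, so for large
$N$ only one of them enters each argument.

We distinguish three nested classes of markers:
$$
\begin{array}{c|ccc}
&\text{live}&\text{usable}&\text{active}\\\hline
P&\delta\ge0&\delta\ge0&\delta\ge-1/p\\
Q&\age\ge0&\age\ge-\kappa p&\age\ge-(1+\kappa)p
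\end{array}
$$
For a step of a given type, a label of that type is usable in the entry of the
target exactly when it is active in the entry of the child.

For a marker $Z$ of the entry $(i,j)$ let $n_Z=\pm\gamma_l'/|\gamma_l'|$ at
$t_{ij}$, with plus for $P$ and minus for $Q$. With $s$ evaluated at
$(t_{ij},\tau_l(t_{ij}))$, put
$$
H_Z(z)=\langle z-Z,n_Z\rangle,\qquad\psi_Z(z)=\pi(|z-Z|)-H_Z(z),\qquad
\pi(u)=p(su+s^{1/2}u^{3/2}).
$$
The \emph{tolerance} of $Z$ is $G_Z=g_Z+\rho_k$, where
$$
g_{P_l}=0,\qquad g_{Q_l}=s^2\mu^{\age+2p},\qquad\mu=x^{\kappa/4},\qquad
\rho_k=N^{-3/2}e^{C_1k/N}.
$$
The constant $C_1$ is chosen in Lemma~\ref{l:ab}. Active markers have
$G_Z\le s^2/p$.

We say that $Z$ \emph{covers} $z$ if $|z-Z|\le2s$ and $\psi_Z(z)\le G_Z$. If also
$H_Z(z)\le G_Z$, we say that $z$ \emph{occupies} $Z$; then $|z-Z|\le2G_Z/(ps)$.
Since $n_Z=\pm\nu+O(s/p)$, a point covered by an active marker $Z$ satisfies, for
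the height of the type of $Z$,
\begin{equation}\label{cone}
\text{height}(z)\ge\tfrac12ps|z-Z|-O(s^2/p).
\end{equation}
For any point with $|z-Z|=O(s)$ and with heights $O(w)$, (\ref{width}) gives
\begin{equation}\label{psi}
\psi_Z(z)=\pi(|\eta(z)-\eta(Z)|)-\text{height}(z)+O(s^2).
\end{equation}

We shall prove the following properties of the entries by induction.
\begin{itemize}
\item[(a)] Every point is covered by an active marker of each type. Near the front,
every point has depth at least $-\kappa s$.
\item[(b)] Every live marker is occupied by a point of the entry.
\item[(c)] In every step into the entry, the target is within $O(s/p)$ of a usable
marker of the type of the step.
\end{itemize}

\begin{defin}
$F$ is \textbf{prepared} for $(\Phi,N)$ if every entry of level $0$ satisfies
{\rm(a)}, {\rm(b)} and, near the front, the following conditions.
\begin{itemize}
\item[\rm(I1)] A point with $\alpha<w/4$ has depth at least that of the first live
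$P$-marker, up to $O(s/p)$.
\item[\rm(I2)] If a $Q$-marker $Z$ has negative age, then each point of depth less
than $\eta(Z)+0.9s'$ has $\beta\ge\min(w/4,\ \frac12s^2x^{\age(Z)+2\kappa p/3})$.
\item[\rm(I3)] If $-(1-\kappa)p\le\age(Z)<0$, then there is a point within
$2s^2x^{\age(Z)+2\kappa p/3}$ of $Z$.
\end{itemize}
\end{defin}

In the next four lemmas $F$ is prepared, and (a)--(c) hold at all levels up to $k$.

\begin{lemma}\label{l:target}
Consider a step into a level at most $k+1$, with parent $z$ and target $z'$. Let
$Z'$ be an active marker of the type of the step which covers $z'$. Then $z'$ has
height at most $s^2$, and $|z'-Z'|=O(s/p)$. Every live marker $Z''$ of the same
type and entry satisfies
\begin{equation}\label{near}
|\eta(z)-\eta(Z')|\le|\eta(z)-\eta(Z'')|+O(s/p).
\end{equation}
If $Z'$ is live, then $H_{Z'}(z')\le2G_{Z'}$ and $|z'-Z'|\le3G_{Z'}/(ps)$.
\end{lemma}
In particular $Z'$ is unique. We say that the step \emph{aims at} $Z'$.
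\begin{proof}
It suffices to take the live $Z''$ nearest to $z$ in depth. By (a) and
(\ref{depth}), $|\eta(z)-\eta(Z'')|\le1.1s$. Compare $z'$ with an occupant of $Z''$
in~(\ref{distance}). For a $Q$-step this gives
$$
2(v-\beta(z))\beta(z')+(\eta(z)-\eta(z')+\eta_0)^2
\le(\eta(z)-\eta(Z''))^2+O(s^2/p),
$$
and similarly for a $P$-step. So the height of $z'$ is at most $s^2$, and
(\ref{cone}) gives $|z'-Z'|=O(s/p)$. The height is also at least $-O(s^2/p)$, whence
$$(\eta(z)-\eta(Z'))^2\le(\eta(z)-\eta(Z''))^2+O(s^2/p).$$
Distinct markers differ in depth by at least $s'-o(1)$, so~(\ref{near}) follows.

Now let $Z'$ be live, with occupant $Z'+r''$. Let $Z$ be the marker with the same
label in the entry of $z$. Put $r=z-Z$, $r'=z'-Z'$ and $u=Z'-Z$. Then $|u|$ is
close to $1$, $u$ differs from $|u|n_{Z'}$ by at most $C/N$, and
\begin{equation}\label{compare}
|u+r'-r|^2\le|u+r''-r|^2 .
\end{equation}
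As $|r|=O(s)$, we get $H_{Z'}(z')\le G_{Z'}+O(s)(|r'|+|r''|)$. Combine this with
$ps|r'|\le H_{Z'}(z')+G_{Z'}$ and $ps|r''|\le2G_{Z'}$.
\end{proof}

By the lemma and~(\ref{child}),
\begin{equation}\label{fresh}
\beta\ge xw/2\ \text{ after a $P$-step},\qquad\alpha\ge w/4\ \text{ after a $Q$-step}.
\end{equation}
So a point needs many consecutive steps of one type to approach an edge of the
strip. The next lemma exploits this delay.

The \emph{critical marker} of an entry is the $Q$-marker with the largest label
which is not usable. If $\eta_*$ is its depth, we call a point \emph{deep} when its
depth is at least $\eta_*+3s'/4$. Put $m=(1-4\kappa)p$.

\begin{lemma}\label{l:delay}
Suppose that an entry $(i,j)$ of level $k$ contains a point $z$ which is not deep
and has $\beta(z)\le p^2s^2$. Then $k\ge m$, and the critical marker has age at
least $-6\kappa p$.
\end{lemma}
\begin{proof}
Let $Q_l$ be the critical marker and $A<-\kappa p$ its age. In the entries
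$(i',j)$ and $(i',j-1)$ with $i\le i'\le i+m$, it has depth $\eta_*+O(s/p)$. The
marker $Q_{l+1}$ is live in these entries $(i',j-1)$, its age being at least
$-\kappa p+p-m$. By~(\ref{near}), a $Q$-step into $(i',j)$ with a deep parent
therefore aims at a label larger than $l$. By~(\ref{child}), its child is deep.

Trace $z$ back through $Q$-steps until a point $z_0$ is reached which is initial or
is produced by a $P$-step. Suppose that this takes $\ell<m$ steps. Then $z_0$ is
not deep, and $\beta(z)\ge x^\ell\beta(z_0)-O(s^2/p)$. By (\ref{fresh}), or by (I2)
with age $A-\ell$,
$$
x^\ell\beta(z_0)\ge\min\big(x^mw/4,\ \tfrac12s^2x^{-\kappa p/3}\big)>2p^2s^2,
$$
where we used~(\ref{width}). This is a contradiction. So the last $m$ steps are
$Q$-steps, and $k\ge m$.

Suppose $A<-6\kappa p$. In the earliest $\kappa p$ of these $m$ steps, $Q_l$ has age
at most $A+p-m+\kappa p<-\kappa p$ in the entry of the target. By (c), these steps
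aim at labels larger than $l$. Since $x^{\kappa p}=O(1/p)$, they produce a deep
point. Then $z$ is deep, a contradiction.
\end{proof}

\begin{lemma}\label{l:c}
Property {\rm(c)} holds at level $k+1$.
\end{lemma}
\begin{proof}
Suppose that a step into $(i,j)$, with parent $z$ and target $z'$, aims at an
active marker $Z'$ which is not usable.

\emph{A $Q$-step.} Then $Z'=Q_l$ is the critical marker of $(i,j-1)$, and its depth
is $(1-8\kappa)s+O(s/p)$. Lemma~\ref{l:delay}, applied to $z'$, gives $k\ge m$ and
$-6\kappa p\le\age(Z')<-\kappa p$. Hence the residue of $i$ modulo $p$ lies in
$(\kappa p,6\kappa p]$.

Trace $z\in F_{i+1,j}$ back for $\kappa p/2$ steps. By (c), (\ref{delta}) and
(\ref{depth}), the following bounds hold for these steps, up to $O(s/p)$.
\begin{itemize}
\item All targets have depth at least $(1-8\kappa)s$.
\item The targets of $P$-steps have depth at least $(1-7\kappa)s$, because the
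first indices of their entries have residues in $(\kappa p,7\kappa p)$.
\item Until a $P$-step is met, the targets have depth at least $(1-8\kappa)s+s'$.
Indeed, they lie in entries $(i',j-1)$ with $i'>i$, where $Q_l$ is not usable.
\end{itemize}
A $P$-step gives weight $x$ to its target, and $x\kappa s\ge s'$. The earliest
ancestor has weight at most $(1-x)^{\kappa p/2}=O(1/p)$. Thus
$\eta(z)\ge(1-8\kappa)s+s'-O(s/p)$. This contradicts~(\ref{near}), since $Q_{l+1}$
is live.

\emph{A $P$-step.} Then $\delta(Z')=-1/p$. So $Z'$ has depth $O(s/p)$, and the
first live $P$-marker of each entry $(i+1,j')$ has depth $s+O(s/p)$.

If $k\ge\kappa p$, trace $z\in F_{i,j-1}$ back for $\kappa p$ steps, stopping at the
first $Q$-step. By (c), the $P$-steps met have targets of depth at least
$s-O(s/p)$. The child of a $Q$-step has depth at least
$$(1-x)(1-8\kappa)s-\kappa s-O(s/p)\ge(\tfrac12+2\kappa)s-O(s/p).$$
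Whether or not a $Q$-step is met, $\eta(z)\ge(\frac12+\kappa)s$. This
contradicts~(\ref{near}).

If $k<\kappa p$, trace back $z'$ instead. We have $\alpha(z')\le s^2$ and
$(1-x)^{\kappa p}w/4>2s^2$. By~(\ref{fresh}), $z'$ descends through $P$-steps alone
from an initial point with $\alpha<w/4$. By (I1), that point has depth at least
$s-O(s/p)$. By (\ref{near}) and (\ref{child}), these $P$-steps preserve the
inequality $\eta\ge3s/4$. This contradicts $\eta(z')=O(s/p)$.
\end{proof}

\begin{lemma}\label{l:ab}
Properties {\rm(a)} and {\rm(b)} hold at level $k+1$.
\end{lemma}
\begin{proof}
Let $z^+$ be the child of $z,z'$ in a step which aims at $Z'$. Let $Z,Z^+$ be the
markers with the same label in the entries of $z,z^+$. By Lemma~\ref{l:c}, $Z^+$ is
active. Near the front $\eta(z')\ge-O(s/p)$, so $\eta(z^+)\ge-\kappa s$. By
(\ref{fresh}) and (\ref{psi}), $z^+$ is covered by the nearest live marker of the
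other type. Also $|z^+-Z^+|\le1.2s$. For (a) it remains to show that
$\psi_{Z^+}(z^+)\le G_{Z^+}$. Let $Y$ be an active marker of the type of the step
which covers $z$.

\emph{Case 1: the height of $z$ exceeds $p^2s^2$.} Then $\psi_{Z^+}(z^+)<0$ by
(\ref{child}) and (\ref{psi}).

\emph{Case 2: the height is at most $p^2s^2$, and $Y\ne Z$.} Put
$u=|\eta(z)-\eta(Y)|$. We claim that
$$|\eta(z)-\eta(Z)|\le u+O(s/p).$$
If the label of $Y$ is live in the entry of $z'$, this is~(\ref{near}). Otherwise
$Y$ is a $Q$-marker of age less than $-p$. It is then critical, and $z$ is deep by
Lemma~\ref{l:delay}. The claim follows from~(\ref{near}) for the next label.

Since $Y\ne Z$, the claim gives $u\ge s'/3$. The height of $z$ is at least
$\pi(u)-O(s^2)$. Therefore, for large $p$,
$$
\psi_{Z^+}(z^+)\le\pi(\varpi u)-\varpi\pi(u)+O(s^2)
=-(\varpi-\varpi^{3/2})ps^{1/2}u^{3/2}+O(s^2)<0 .
$$

\emph{Case 3: $Y=Z$.} Write $G,G',G^+$ for the three tolerances. For a suitable
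$C_1$,
\begin{equation}\label{super}
\varpi G+(1-\varpi)G'+O\Big(\frac{(G+G')^2}{p^2s^2}\Big)+\frac CN(G+G')
+\frac C{N^3}\le G^+ .
\end{equation}
Indeed, for $Q$-markers the $g$-parts of the first two terms add up to at most
$(x/\mu+\mu^p+o(1))g_{Z^+}\le0.7g_{Z^+}$. The $g$-parts of the other terms are
$O(p^{-2})g_{Z^+}$. The remaining errors are absorbed by
$\rho_{k+1}-\rho_k\ge C_1\rho_k/N$ if $C_1>2C+1$, because
$\rho_k^2+N^{-3}=o(\rho_k/N)$.

Put $r=z-Z$ and $r'=z'-Z'$. Markers obey the linear recursion, so
$$z^+-Z^+=\varpi r+(1-\varpi)r'$$
exactly. The values of $s$ and $n_Z$ at the three markers differ by at most $C/N$.
By convexity,
$$\psi_{Z^+}(z^+)\le\varpi G+(1-\varpi)G'-J+C(|r|+|r'|)/N,$$
where $J\ge0$ is the gain in Jensen's inequality for the term with exponent $3/2$.

If $|r|$ exceeds a large constant times $|r'|$, then $J\ge|r|^{3/2}/C$, and the last
two terms add up to at most $CN^{-3}$. Otherwise they add up to at most
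$C|r'|/N\le CG'/N$. Here $|r'|\le CG'$ follows from Lemma~\ref{l:target} if $Z'$ is
live, and from $G'\ge s^2\mu^{2p}$ if it is not. Now (\ref{super}) completes the
proof of (a).

For (b), let $Z^+$ be live, and suppose first that it is not a $Q$-marker of age
$0$. Then $Z$ and $Z'$ are live. Take for $z$ an occupant of $Z$. By~(\ref{near}),
its step aims at $Z'$. Expanding~(\ref{compare}) gives
$2\langle Z'-Z,r'\rangle\le2\langle Z'-Z,r''\rangle+|r''-r|^2$, so
$$H_{Z'}(z')\le G'+O\big((G+G')^2/(ps)^2\big)+CG'/N .$$
By~(\ref{super}), $H_{Z^+}(z^+)\le G^+$. Thus $z^+$ occupies $Z^+$.

Finally let $Z^+=Q_l$ have age $0$ in $(i,j)$, so that $p$ divides $i$. Put
$\ell=\min(k+1,(1-\kappa)p)$. We choose $z_0\in F_{i+\ell,j}$ as follows. If
$\ell=(1-\kappa)p$, this entry has a live $P$-marker with $\delta=1-8\kappa$, and
$z_0$ is an occupant of it. Otherwise the entry is initial, and $z_0$ is given by
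(I3). In both cases $z_0$ is within $O(s/p)$ of $Q_l$, and by~(\ref{width}),
$$x^\ell H_{Q_l}(z_0)\le2s^2x^{2\kappa p/3}.$$
Apply $\ell$ successive $Q$-steps to $z_0$. In the entries of their targets $Q_l$
has age at least $\kappa p$. By (\ref{near}) and (\ref{child}), all these steps aim
at $Q_l$. So the final point is covered by $Z^+$, and by Lemma~\ref{l:target} its
value of $H_{Z^+}$ is at most
$$2s^2x^{2\kappa p/3}+2s^2\mu^{\kappa p+2p}+o(1)<s^2x^{\kappa p/2}=g_{Z^+}.$$
Hence it occupies $Z^+$.
\end{proof}

\begin{propos}\label{p:erosion}
Let $\Phi$ be a system and let $N$ be sufficiently large. If $F\in\Lip(2)$ is
prepared for $(\Phi,N)$, then $\BN(F,x)$ lies in the half-plane $y>y_*$.
\end{propos}
\begin{proof}
By Lemmas \ref{l:c} and \ref{l:ab}, property (a) holds at level $N$, where $t=x$ and
$\theta=1$. So each point of $F_{0,N}$ with $y\le6$ is, in the original units,
within $C/N$ of a point $f(x,\tau)$ with $\tau\ge1-C/N$. Apply (F4).
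\end{proof}

\section{Refinement of filaments}\label{s:ref}

We now replace each filament by many nearly parallel ones, whose tips visit the
markers at the sampling times. We return to the original units. The first step is
to shorten a filament along a normal trajectory. Condition (F3) is designed to
survive this.

\begin{lemma}\label{l:short}
Given a filament and a normal trajectory $\xi$, put $T_0(t)=T(t,\xi(t))$ and
$S=T-T_0$. There are functions $T^\xi$ on $\{y\ge\xi(t)\}$, smooth uniformly in
$\xi$, which satisfy {\rm(F3)} with a constant $c<1$ independent of $\xi$, and
$$
|T^\xi-S|\le CS^2,\qquad T^\xi\le T,\qquad T^\xi_y\ge T_y,\qquad
T^\xi T^\xi_y\le TT_y .
$$
Consequently {\rm(F1)}, {\rm(F2)}, {\rm(F4)} hold for $(\xi,\varphi,T^\xi)$ with
margins independent of $\xi$.
\end{lemma}
\begin{proof}
For small $\eps>0$ let $E(S)=S-\eps\arctan(S/\eps)$. Then $0\le E'\le1$,
$E\le SE'$ and $0\le SE''\le2E'$. Put
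$$U^\xi=S^2+2T_0E(S),\qquad T^\xi=\sqrt{U^\xi}=S\sqrt{1+2T_0E(S)/S^2}.$$
This is smooth, since $E$ vanishes to third order at $0$. The inequalities follow
from $T^\xi\partial_ST^\xi=S+T_0E'\le T$ and $U^\xi\le(S+T_0E')^2$.

Both $d$ and $\xi$ are normal trajectories, so $|T_0'|\le CT_0$ and $|DS|\le CS$.
Differentiating $DU^\xi=2S\,DS+2T_0'E+2T_0E'DS$ gives
$$|\partial_SDU^\xi|\le C(S+T_0E')=\tfrac C2\,\partial_SU^\xi,$$
with $C$ independent of $\eps$ and $\xi$. This proves (F3), with constant $1/2$, for
pairs of points at which $U^\xi$ differs by at most $C^{-2}$. As $\eps\to0$, we have
$U^\xi\to T^2-T_0^2$ and $DU^\xi\to D(T^2)-(T_0^2)'$, uniformly in $t,y,\xi$. The
subtracted terms are independent of $y$. So for a small fixed $\eps$, (F3) for the
other pairs follows from (F3) for $T$.
\end{proof}

\begin{propos}\label{p:refine}
For every system $\Phi$ and all large $N$ there is a system $\widetilde\Phi$ with
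$\sup_t\haus(\widetilde\Phi(t),\Phi(t))\le C/N$, such that every $F\in\Lip(2)$ with
$\sup_t\haus(F(t),\widetilde\Phi(t))\le N^{-3}$ is prepared for $(\Phi,N)$.
\end{propos}
\begin{proof}
It suffices to refine one filament. Its functions are extended smoothly a little
beyond the tip. Fix smooth functions $R,\zeta,J_0$ on $\R$ as follows.
\begin{itemize}
\item $R$ is nonincreasing, $R(u)=1-u$ for $u\le1/2$, and $R(u)=0$ for $u\ge1$.
\item $0\le\zeta\le1$, $\zeta=1$ near $0$, and $\zeta$ is supported in $(-1/2,1/2)$.
\item $0\le J_0'\le1$, $J_0(u)=u$ for $u\le2$, and $J_0$ is constant for $u\ge3$.
\end{itemize}
Put $\Lambda=W/p$ and $\Theta(u)=\zeta(u)\int_0^u\zeta(p^4u')\,du'$. Then
\begin{equation}\label{theta}
\Theta(0)=0,\qquad\Theta=O(p^{-4}),\qquad\Theta'(u)=\zeta(p^4u)+O(p^{-4}).
\end{equation}

\emph{Step 1: the new curves.} In each entry $(i,i)$ \emph{select} the live
$P$-markers and the $Q$-markers of age at least $-(1-\kappa)p$, provided that the
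base point $f(i/N,\tau^*)$ in~(\ref{path}) has $y\le17$. Their $\tau^*$ is
nonnegative, since $a(t,0)=0$. Give a live marker the \emph{amplitude} $1$, and any
other selected marker the amplitude $\max(0,1-x^{\age+2\kappa p/3}/W)$.

For each type take the normal trajectories through the base points of the selected
markers of that type, together with $d$. Each such trajectory $\xi$ gives one new
filament. For each $i$, let $T_i$ and $c_i$ be the value $\tau^*$ and the amplitude
of the last selected marker of that type in $(i,i)$ with
$\tau^*\le T(i/N,\xi(i/N))$. If there is none, omit $i$ from the sums below. Write
$$u_i=N(T-T_i)/\Lambda,\qquad\zeta_i=\zeta(p^4(Nt-i)),$$
and define, with minus for $P$ and plus for $Q$,
\begin{equation}\label{newphi}
\tilde\varphi=\varphi\mp\frac{s^2}N\Big(M\chi+W\sum_ic_i\zeta_iR(u_i)\Big).
\end{equation}
Thus the new curve bends outwards briefly at each sampling time. At any time at
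most one term of the sum is nonzero.

Regard $b$ as a function of $(\varphi_t,\varphi_y)$, and put
$$
K=\mp\frac{ps^2}{\lambda^2}=O(p^3),\qquad
B=b\frac{\partial b}{\partial\varphi_t}-\frac{\partial b}{\partial\varphi_y}=O(1).
$$
The new lifetime is
\begin{gather*}
\tilde T=T^\xi+V+\frac\Lambda NJ_0\Big(\frac N\Lambda(T^\xi+V)\Big),\\
V=\frac{BK}N\sum_ic_i\Theta(Nt-i)R'(u_i).
\end{gather*}
The term $V$ compensates for the drift of normal trajectories during a bend. The
term with $J_0$ halves $\lambda$ near the tip, which pays for the bend in (F1).

We have $V=O(1/(pN))$ and $\lambda V_y=O(1/(p\Lambda))$. So $\tilde T=0$ defines a
smooth tip $\tilde d$ within $C/N$ of $\xi$, and $\tilde d(i/N)=\xi(i/N)$. A tilde
will mark all quantities of the new filament.

\emph{Step 2: estimates.} Call $\{T^\xi\le4\Lambda/N\}$ the \emph{tip zone}, and
$\{T^\xi\le3\Lambda/(2N)\}$ the \emph{bending zone}. Outside the bending zone both
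sums vanish. There $\tilde\varphi-\varphi$ is at most $C/N$ in the $C^3$ norm, and
$\tilde T_y\ge T_y^\xi$. Outside the tip zone, $\tilde T-T^\xi$ is a constant of
size at most $C/N$.

In the tip zone $DT^\xi=o(1)$ and $\lambda T^\xi_y=1+o(1)$. Differentiating
(\ref{newphi}) and using $|DT|\le1/2$, we obtain there
$$
\tilde\varphi_y-\varphi_y=\lambda Kc_i\zeta_iR'(u_i)+o(1),\qquad
D(\tilde\varphi-\varphi)=O_p(\lambda^2),
$$
and hence
$$\tilde b-b=-\lambda BKc_i\zeta_iR'(u_i)+O_p(\lambda^2).$$
Since $\eps_0$ is small in terms of $p$, it follows that
\begin{equation}\label{e1}
|\tilde\varphi_t-\varphi_t|+|\tilde\varphi_y-\varphi_y|=O(p^3\lambda),\quad
\tilde\lambda\le0.6\lambda\quad\text{in the bending zone}.
\end{equation}
In the tip zone we have $\tilde T=O(\Lambda/N)$, $\tilde\lambda\ge\lambda/3$ and
$\tilde DT=O(p^3)$. A second differentiation gives
$\tilde\varphi_{yy}=O(p^3N/\Lambda)$ and $\tilde D\tilde\varphi_y=O(p^7N\lambda)$.
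Thus
\begin{equation}\label{e2}
\tilde T\big(|\tilde D\tilde\varphi_y|/\tilde\lambda+|\tilde\varphi_{yy}|\big)
=O(p^6W)\quad\text{in the tip zone}.
\end{equation}
Moreover, by~(\ref{theta}),
\begin{align*}
\tilde D(T^\xi+V)={}&BKc_i\big(\Theta'(Nt-i)-\zeta_i\big)R'(u_i)\\
&+BKc_i\Theta(Nt-i)R''(u_i)\,\tilde DT/\Lambda+O_p(\lambda)=O(1/p).
\end{align*}
The operator $(\Lambda/N)\lambda\partial_y$ acts as $d/du_i$ on functions of $u_i$,
and gives $o(1)$ on the smooth coefficients, which do not depend on $N$. So it
preserves these bounds, including those for the remainders. Therefore
\begin{equation}\label{e3}
|\tilde D\tilde T|+\tilde T\tilde\lambda\,|\partial_y\tilde D\tilde T|=O(1/p)
\quad\text{in the tip zone}.
\end{equation}

\emph{Step 3: disjointness and the tip.} Distinct normal trajectories are ordered,
and both $T_i$ and $c_i$ are nondecreasing in $\xi$. Hence, on common domains, the
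functions $\tilde\varphi$ of type $Q$ are at least $\varphi$ and nondecreasing in
$\xi$. Those of type $P$ are at most $\varphi$ and nonincreasing in $\xi$. Adding
suitably ordered distinct constants, smaller than $N^{-4}$, makes the curves
disjoint and changes no derivative.

Next we make $\tilde d$ a normal trajectory. At the tip
$\tilde d'-\tilde b=-\tilde\lambda\tilde D\tilde T=O(\lambda/p)$, so
$$
\sigma(t):=-\frac{(1+\tilde\varphi_y^2)(\tilde d'-\tilde b)}
{\tilde\varphi_t+\tilde\varphi_y\tilde d'}=O(\lambda/p).
$$
Add $\sigma(t)(y-\tilde d)\,\zeta((y-\tilde d)/\eps)$ to $\tilde\varphi$. This keeps
the motion of the tip, and makes the curve perpendicular to it.

Let $\eps\to0$ with $N$ fixed. On the support of the new term
$\tilde T=O(\eps/\lambda)$ and $\tilde D(y-\tilde d)=O(\lambda/p)$. The changes in
$\tilde\varphi_t,\tilde\varphi_y,\tilde b$ are $O(\lambda/p)$, and those in their
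$y$-derivatives are $O(\lambda/(p\eps))$. The change in $\tilde D\tilde\varphi_y$
is $O(\lambda^2/(p^2\eps))$. So for a small $\eps<N^{-4}$, the estimates
(\ref{e1})--(\ref{e3}) and the disjointness persist.

\emph{Step 4: the new curves are filaments.} Condition (F0) holds by construction.
In the bending zone (F1) follows from~(\ref{e1}), since $0.4p^4\lambda$ exceeds
$O(p^3\lambda)$. In the tip zone (F2) follows from~(\ref{e2}), since $M/W$ is
exponential in $p$. Outside these zones both follow from Lemma~\ref{l:short}.
Condition (F4) follows from $\tilde T\le T+C/N$.

For (F3) put $\tilde U=\tilde T^2$ and $X=\tilde D\tilde U$, and fix $t$. In the tip
zone $|\partial X/\partial\tilde T|\le1/4$ by~(\ref{e3}). Outside it,
$|\tilde D\tilde T|\le C(T^\xi+1/N)\le C\tilde T$ and
$|\partial_y\tilde D\tilde T|\le C$, so $|\partial X/\partial\tilde T|\le C\tilde T$.
For any two points we get
$$|X_1-X_2|\le\tfrac14|\tilde U_1-\tilde U_2|^{1/2}+C|\tilde U_1-\tilde U_2|.$$
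This proves (F3) when $|\tilde U_1-\tilde U_2|\le(4C)^{-2}$. For the other pairs it
follows from Lemma~\ref{l:short}, because $\tilde U-U^\xi$ and $X-DU^\xi$ are
$o(1)$.

Thus the new filaments form a system $\widetilde\Phi$. It is within $C/N$ of $\Phi$,
since $\xi=d$ is included.

\emph{Step 5: the samples.} We use units of $1/N$ again, and first ignore the
changes of Step~3. Let $t=i/N$. Each point of a new curve of type $Q$ lies either
on the graph of $\varphi+M\chi s^2/N$, or on the \emph{tooth} of a selected marker
$Z$, namely the arc $0\le u_i\le1$ of~(\ref{newphi}). The graph has height
$\beta=Ws^2\langle e_1,\nu\rangle+o(1)$, and the curves of type $P$ lie to its left.

The tooth starts at $Z-(1-c_i)Ws^2e_1$ and runs towards greater depth. Its starting
point is the tip of a new curve. The same description holds for type $P$, with
$c_i=1$. This proves (b) and (I3). Near the front $\chi=0$, so the graph has height
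$w/2+o(1)$. Also, at most one selected $Q$-marker has negative age, and it is the
first one. This gives (I1), (I2) and $\eta\ge-O(s/p)$.

If $c_i\ge1/2$, the tooth leaves the $Q$-line with slope at least $0.9p^2s$, over a
range of depth larger than $s$. On its initial part, of extent $s$ in depth, we
therefore have $H_Z(z)\ge3ps|z-Z|$, and so $\psi_Z(z)\le0$. Every other point of
the sample has $\beta\ge p^2s^2/2$. By~(\ref{psi}), it has $\psi<0$ for the nearest
live $Q$-marker. The same argument applies to $P$, and proves (a).

Finally, Step~3 and the passage from $\widetilde\Phi$ to $F$ move points by at most
$2N^{-2}$ in the present units. They change $H_Z$ and $\psi_Z$ by at most
$4N^{-2}<\rho_0$. The other inequalities have margins independent of $N$. Hence $F$
is prepared.
\end{proof}

\section{Divergence for Lipschitz SVFs}\label{s:div}

\begin{theorem}\label{th:main}
For every $n\ge2$ and every $x\in(0,1)$, $x\ne1/2$, there is a Lipschitz
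$F:[0,1]\to K(\R^n)$ such that
$$\limsup_{N\to\infty}\haus(\BN(F,x),F(x))>0 .$$
\end{theorem}
\begin{proof}
Metric averages commute with isometric embeddings, and replacing $F(t)$ by $F(1-t)$
interchanges $x$ and $1-x$. So let $n=2$ and $x<1/2$.

The functions $d=0$, $\varphi=t$, $T=y/(2y_*)$ define a filament $\Phi_0$. Put
$N_0=1$. Given $\Phi_{r-1}$, choose $N_r>N_{r-1}$ so large that Propositions
\ref{p:erosion} and \ref{p:refine} apply, and that the refined system $\Phi_r$
satisfies
$$\sup_t\haus(\Phi_r(t),\Phi_{r-1}(t))\le2^{-r-1}\min(y_*,N_{r-1}^{-3}).$$
The systems converge uniformly to some $F\in\Lip(2)$, which is within $N_r^{-3}$ of
$\Phi_r$. Thus $F$ is prepared for $(\Phi_{r-1},N_r)$, and $B^{MA}_{N_r}(F,x)$ lies
in $y>y_*$ for every $r\ge1$. But $F(x)$ contains a point within $y_*/2$ of
$(x,0)\in\Phi_0(x)$. So the error is at least $y_*/2$ for every $N_r$.
\end{proof}

\begin{corol}\label{cor:dense}
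For every countable $X\subset(0,1)\setminus\{1/2\}$ there is one Lipschitz
$F:[0,1]\to K(\R^2)$ such that $\BN(F,x)\not\to F(x)$ for all $x\in X$.
\end{corol}
\begin{proof}
Enumerate $X$ as $x_1,x_2,\dots$. Scale down and translate the example for $x_r$ to
get $F_r\in\Lip(2)$ with images in the disc of radius $2^{-r-3}$ about $2^{-r}e_1$.
Put $F(t)=\{0\}\cup\bigcup_rF_r(t)$. Then $F\in\Lip(2)$.

Fix $r$. The parts of $F$ other than $F_r$ lie in two half-planes at a positive
distance from the $r$-th disc and from each other. By~(\ref{step}), for large $N$
no metric pair joins two of these three convex sets. So the part of the table of
$F$ in the disc is the table of $F_r$, and the rest stays in the half-planes.
Hence the error at $x_r$ does not tend to zero.
\end{proof}

Together with Theorem~\ref{th:cont}, this answers the question of~\cite{DFM}.

\begin{corol}
The operators $\BN$ converge pointwise to every Lipschitz SVF with images in
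$K(\R^n)$ if and only if $n=1$. In that case they converge uniformly to every
continuous SVF.
\end{corol}

\begin{remark}
The Bernstein operators based on metric linear combinations approximate the SVFs
of this section with error $O(N^{-1/2})$, by~\cite[Section~6.1]{DFM}. The
divergence is therefore caused by matching the points anew at each level. Our
construction does not cover the single parameter $x=1/2$, and it does not decide
whether divergence can occur on a set of positive measure.
\end{remark}

\end{document}
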